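# The integral fluctuation relation for Langevin equations with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munakata and Rosinberg conjectured an asymptotic fluctuation relation for Langevin equations with delayed feedback, in which the entropy production is corrected by the Jacobian of an acausal equation. We show that the expectation in question is a weighted count of the solutions of that equation. For bounded perturbations of a harmonic force, this proves the conjecture whenever the Jacobian does not change sign, in particular for weak feedback or short delay. In a harmonic trap the sign condition is also necessary, so the conjecture is false in general. For the linear model we obtain a closed formula at finite time, prove the conjecture under a spectral gap condition, and give a stable counterexample without the gap.

## 1 Introduction

The entropy production $\Sigma_t$ of a Markovian Langevin particle driven by position-dependent forces satisfies $\mathbb E e^{-\Sigma_t}=1$, see [12]. This identity is lost when the particle is controlled through its own past. Consider, with mass and temperature equal to one, a stationary solution $z=(x,v)$ of
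$$
dx_t=v_t\,dt,\qquad dv_t=\big(-\gamma v_t-U'(x_t)+f(x_{t-\tau})\big)dt+\sqrt{2\gamma}\,dW_t, \tag{1}
$$
where $\gamma,\tau>0$. If $p$ is the density of $z_0$, the heat released to the bath and the entropy production are
$$
Q_t=\int_0^t v_s\circ\big(\gamma v_s\,ds-\sqrt{2\gamma}\,dW_s\big),\qquad \Sigma_t=Q_t+\log\frac{p(z_0)}{p(z_t)} .
$$
Time reversal turns the delay into an advance. The reversed equation is acausal, and the map from its paths to its noise has a nontrivial Jacobian. Let $J_t$ be the ratio of this Jacobian to the causal one; the definition is recalled in Section 2. Munakata and Rosinberg [7] conjectured that
$$
\lim_{t\to\infty}\frac1t\log I_t=0,\qquad I_t:=\mathbb E\big[e^{-\Sigma_t}\,|J_t|\big]. \tag{2}
$$
We take the Jacobian in modulus, as a probability density requires. Our positive results hold equally with the sign retained, and the example of Section 5.2 disproves both versions.

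The corresponding form of the second law was developed in [8] and studied experimentally in [1]. Relation (2) was investigated for linear forces in [10], and in [11] through a finite-dimensional Markovian embedding and Riccati equations. To our knowledge it has not been proved for a discrete delay, and no result is available for nonlinear forces.

Our aim is to determine when (2) holds. We show that $I_t$ counts, with weights, the solutions of a boundary value problem. Suppose that the force is a bounded perturbation of a harmonic one. If $J_t$ is never negative, there is exactly one solution, and $I_t$ stays between two positive constants. If the trap is harmonic and $J_t$ is negative for even one path and one time, then $I_t$ grows exponentially. For instance, if $U(x)=\gamma^2x^2/8$ and $f(x)=A\tanh(nx)$ with $n>0$, then (2) holds if and only if
$$
An\le 4\tau^{-2}e^{\gamma\tau/2-2}.
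$$
Forces of superlinear growth are not treated.

Several tools are borrowed. The reversal of the friction is due to Rosinberg, Tarjus and Munakata [9]. The reduction of a functional determinant to a finite one follows the idea of Gel'fand and Yaglom [2]. The role of multiplicity in anticipating changes of variables on Wiener space is classical, see [13].

Section 2 contains the representation of $I_t$, and Section 3 the main theorem. In Section 4 we turn its sign condition into explicit conditions on the parameters. Section 5 is devoted to the linear model.

## 2 A representation formula

In this section we assume that

*(I)* $U'$ and $f$ are $C^1$ with bounded derivatives;

*(II)* $(z_t)_{t\in\mathbb R}$ is a stationary solution of (1), adapted to a filtration $(\mathcal F_t)$ for which $W$ is a Brownian motion, and $z_0$ has a density $p>0$.

For a continuous path $x$ on $[0,t]$, define operators on $L^2(0,t)$ by
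$$
(\mathcal By)_s=-U''(x_s)y_s+\mathbf 1_{s\ge\tau}f'(x_{s-\tau})y_{s-\tau},\qquad
(\mathcal K_-h)_s=\int_s^t\frac{1-e^{-\gamma(r-s)}}{\gamma}\,h_r\,dr .
$$
The operator $\mathcal K_-$ inverts $\partial^2-\gamma\partial$ with zero terminal data. It maps $L^2$ into $H^2$, so it is of trace class. The Jacobian ratio of [7, 8], written in the original direction of time, is the Fredholm determinant
$$
J_t(x)=\det(I-\mathcal K_-\mathcal B).
$$

For $z\in\mathbb R^2$ and a continuous $w$, let $\Phi_t(z,w)$ be the value at time $t$ of the solution, started from $z$, of
$$
dx_s=v_s\,ds,\qquad dv_s=\big(\gamma v_s-U'(x_s)+\mathbf 1_{s\ge\tau}f(x_{s-\tau})\big)ds+\sqrt{2\gamma}\,dw_s . \tag{3}
$$
Here the friction is reversed, and the feedback is switched off on $[0,\tau)$. Let $\pi_z$ be the conditional law of the past $\eta=(x_s)_{s\in[-\tau,0]}$ of the stationary solution, given $z_0=z$. Set
$$
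h_\eta(s)=\frac{f(\eta_{s-\tau})}{\sqrt{2\gamma}},\qquad
\rho(z,w)=\int\exp\Big(\int_0^\tau h_\eta\,dw-\frac12\int_0^\tau h_\eta^2\,ds\Big)\pi_z(d\eta).
$$
Since $h_\eta$ is $C^1$, the integral against $dw$ is defined by parts.

**Theorem 1.** *Let $Z$ have density $p$ and be independent of the Brownian motion $W$. Then*
$$
I_t=\mathbb E\sum_{z:\ \Phi_t(z,W)=Z}\rho(z,W).
$$

The proof rests on two identities. Let $G_t(x)$ be the $2\times2$ matrix that sends $(y_0,\dot y_0)$ to $(y_t,\dot y_t)$ for the equation
$$
\ddot y=\gamma\dot y+\mathcal By . \tag{4}
$$

**Proposition 1.** *$J_t(x)=e^{-\gamma t}\det G_t(x)$.*

*Proof.* Let $\mathcal K_+$ invert $\partial^2-\gamma\partial$ with zero initial data. Let $Ez$ be the solution of $\ddot y=\gamma\dot y$ with initial data $z$, and put $\Lambda y=(y_t,\dot y_t)$. Then $\det(\Lambda E)=e^{\gamma t}$ and
$$
\mathcal K_-=\mathcal K_+-E(\Lambda E)^{-1}\Lambda\mathcal K_+ .
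$$
The operator $\mathcal K_+\mathcal B$ is a trace class Volterra operator, so $A=I-\mathcal K_+\mathcal B$ has determinant one. The formula for a perturbation of rank two gives
$$
J_t=\det\big(I+(\Lambda E)^{-1}\Lambda\mathcal K_+\mathcal BA^{-1}E\big)=\det\big((\Lambda E)^{-1}\Lambda A^{-1}E\big).
$$
Finally, $A^{-1}Ez$ solves (4) with initial data $z$, so $\Lambda A^{-1}E=G_t$. ∎

**Proposition 2** (cf. [9]). *The measure $\widehat{\mathbb P}=e^{-Q_t-\gamma t}\,\mathbb P$ is a probability that agrees with $\mathbb P$ on $\mathcal F_0$. Under it, $z$ solves on $[0,t]$ equation (1) with $-\gamma v$ replaced by $+\gamma v$.*

*Proof.* In Itô form,
$$
-Q_t-\gamma t=\sqrt{2\gamma}\int_0^tv\,dW-\gamma\int_0^tv^2ds .
$$
Given $\mathcal F_0$, Gronwall's lemma bounds $|v_s|$ by a constant times $1+\sup_{0\le r\le s}|W_r-W_0|$. Beneš' criterion [5, Corollary 3.5.16] and Girsanov's theorem therefore apply. ∎

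*Proof of Theorem 1.* The two propositions give
$$
I_t=\widehat{\mathbb E}\Big[\frac{p(z_t)}{p(z_0)}\,|\det G_t|\Big].
$$
Condition on $z_0=z$ and on the past $\eta$. Under $\widehat{\mathbb P}$ the path then solves (3), with $w$ equal to a Brownian motion plus $\int_0^{\cdot\wedge\tau}h_\eta\,ds$. Equation (4) is the variational equation of (3), so $G_t=\nabla_z\Phi_t$. We remove the shift by the Cameron–Martin formula and integrate against $\pi_z(d\eta)\,p(z)\,dz$. This gives
$$
I_t=\mathbb E\int_{\mathbb R^2}\rho(z,W)\,p\big(\Phi_t(z,W)\big)\,\big|\det\nabla_z\Phi_t(z,W)\big|\,dz .
$$
The area formula for the $C^1$ map $\Phi_t(\cdot,W)$ yields the claim. ∎

## 3 The fluctuation relation for bounded feedback

In this section and the next we assume (I) and

*(III)* $U'(x)=kx-b(x)$ with $k>0$, and $b$ and $f$ are bounded.

The potential need not be convex. A stationary solution exists by the Krylov–Bogoliubov argument, and we fix any one. Lemma 1 below shows that it satisfies (II). The letters $c,C$ denote positive constants independent of $t$.

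**Theorem 2.**

*(a) If $J_t(x)\ge0$ for every $t$ and every continuous path $x$, then $c\le I_t\le C$ for all $t$. In particular, (2) holds.*

*(b) If $b=0$ and $J_{t_0}(\bar x)<0$ for some $t_0$ and some continuous path $\bar x$, then*
$$
\liminf_{t\to\infty}\frac1t\log I_t>0 .
$$

We first control the weights. Let $\|w\|$ be the Hölder seminorm of order $1/3$ of $w$ on $[0,\tau]$.

**Lemma 1.** *The vector $z_0$ has Gaussian tails and a strictly positive density. For a suitable version of $\pi_z$ and every $\varepsilon>0$,*
$$
|\log\rho(z,w)|\le\varepsilon\big(|z|^2+\|w\|^2\big)+C_\varepsilon .
$$

*Proof.* By variation of constants from $-\infty$, the process $z$ is the sum of a stationary Ornstein–Uhlenbeck process and a bounded process. Hence $V=\sup_{[-\tau,0]}|z_s|$ has Gaussian tails.

Fix a small $\delta<\tau$, and let $e_1,e_2$ be an orthonormal basis of the affine functions in $L^2(-\delta,0)$. Put $\theta_i=\int_{-\delta}^0e_i\,dW$. Let $\mathcal G$ be generated by $\mathcal F_{-\delta}$ and by the increments of $W-\sum_i\theta_i\int_{-\delta}^{\cdot}e_i$ on $[-\delta,0]$. Then $\theta$ is a standard Gaussian vector independent of $\mathcal G$.

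Given $\mathcal G$, the path is a Lipschitz function of $\theta$. Its derivative in the direction $\vartheta$ solves
$$
\ddot y+\gamma\dot y+U''(x)y=\sqrt{2\gamma}\,(\vartheta_1e_1+\vartheta_2e_2)
$$
with zero data at $-\delta$. After rescaling to an interval of length one, the coefficients of $\dot y$ and $y$ are $O(\delta)$. Without these two terms, the map from $\vartheta$ to the terminal data is an isomorphism. Thus, for small $\delta$, the map $\theta\mapsto z_0$ is a bi-Lipschitz bijection of $\mathbb R^2$ with deterministic constants.

Let $V'$ be the value of $V$ at $\theta=0$. It is $\mathcal G$-measurable, and it has Gaussian tails because $V'\le V+C|\theta|$. Moreover, $|\theta|+V\le C(|z_0|+V')$. The conditional density $q$ of $z_0$ given $\mathcal G$ therefore satisfies
$$
c\,e^{-C(|z|^2+V'^2)}\le q(z)\le C .
$$
It follows that $ce^{-C|z|^2}\le p(z)\le C$. For small $c_0>0$ and almost every $z$, it also follows that
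$$
\int e^{c_0V^2}d\pi_z\le\frac1{p(z)}\,\mathbb E\big[q(z)e^{c_0C(|z|^2+V'^2)}\big]\le Ce^{C|z|^2}. \tag{5}
$$
We modify $\pi_z$ on a null set so that the final bound holds for all $z$.

Now $|h_\eta|\le C$ and $|\dot h_\eta|\le CV$. Let $w^n$ be the linear interpolation of $w$ on $n=\lceil1+V\rceil$ equal subintervals of $[0,\tau]$. Then
$$
\Big|\int h_\eta\,dw\Big|\le\Big|\int h_\eta\,dw^n\Big|+\Big|\int\dot h_\eta\,(w-w^n)\,ds\Big|
\le C\|w\|(1+V)^{2/3}\le\varepsilon(\|w\|^2+V^2)+C_\varepsilon .
$$
For $\varepsilon\le c_0$, Jensen's inequality and (5) bound both $\log\int e^{\varepsilon V^2}d\pi_z$ and $-\log\int e^{-\varepsilon V^2}d\pi_z$ by $C\varepsilon(1+|z|^2)$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 2.* Let $\chi$ solve $\ddot\chi+\gamma\dot\chi+k\chi=0$ with $\chi(0)=0$ and $\dot\chi(0)=1$, and extend it by zero to negative times. Let $\xi$ be the pathwise solution of
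$$
d\dot\xi=(\gamma\dot\xi-k\xi)\,ds+\sqrt{2\gamma}\,dW,\qquad(\xi_t,\dot\xi_t)=Z .
$$
The points $z$ with $\Phi_t(z,W)=Z$ correspond bijectively, through $z=(x_0,\dot x_0)$, to the continuous solutions of
$$
x_s=\xi_s+\int_0^t\chi(r-s)b(x_r)\,dr+\int_0^{t-\tau}\chi(r+\tau-s)f(x_r)\,dr,\qquad 0\le s\le t. \tag{6}
$$
The last term is absent if $t\le\tau$. Let $\nu_t$ be the number of solutions.

The reversed process $(\xi_{t-s},-\dot\xi_{t-s})$ is an ordinary damped oscillator driven by the Brownian motion $W_t-W_{t-s}$. Its values therefore have Gaussian tails, uniformly in $s$ and $t$. Since $\chi$ and $\dot\chi$ are integrable, every solution of (6) satisfies $|z|\le|(\xi_0,\dot\xi_0)|+C$. By Theorem 1 and Lemma 1, there are random variables $\Theta_t\ge0$ such that
$$
\mathbb E\big[\nu_te^{-\Theta_t}\big]\le I_t\le\mathbb E\big[\nu_te^{\Theta_t}\big],\qquad\sup_t\mathbb Ee^{\Theta_t}<\infty . \tag{7}
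$$

For fixed $t$ and $w$, the map $\Phi_t(\cdot,w)$ is at bounded distance from a linear map of determinant $e^{\gamma t}$. It is thus proper and has degree one. By Sard's theorem, $Z$ is almost surely a regular value of $\Phi_t(\cdot,W)$. Under the hypothesis of (a), each preimage contributes $+1$ to the degree, so $\nu_t=1$ almost surely. Together with (7), this proves (a).

We prove (b) in four steps.

*Step 1: two solutions on a fixed interval.* Since $J_t=1$ for $t\le\tau$, we have $\ell:=t_0-\tau>0$. By continuity we may take $\bar x$ smooth, and it then solves (3) for a suitable $w$. The map $\Phi_{t_0}(\cdot,w)$ has negative Jacobian on a nonempty open set. The image of that set is open, so it contains a regular value. As the degree is one, this value has at least two preimages. They give two distinct solutions in $C[0,\ell]$ of an equation
$$
x-Tx=\xi^*,\qquad (Tx)_s:=\int_0^\ell\chi(r+\tau-s)f(x_r)\,dr .
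$$

At either solution $I-T'(x)$ is invertible. Indeed, $T'(x)$ is compact, and an element of the kernel of $I-T'(x)$ extends to a solution of (4) on $[0,t_0]$ with zero terminal data. That solution vanishes because the value is regular.

The inverse function theorem now gives $\delta>0$ and two continuous right inverses $S_0,S_1$ of $I-T$. They are defined on the closed ball of radius $\delta$ around $\xi^*$ and have disjoint ranges.

*Step 2: isolating the interval.* Put $B=\|f\|_\infty\int_0^\infty(|\chi|+|\dot\chi|)$. Let $\mathcal Y$ be the class of $B$-Lipschitz functions bounded by $B$. The last term of (6) always belongs to $\mathcal Y$. Choose $L>\ell$ such that
$$
\|f\|_\infty\int_L^\infty|\chi(r+\tau-s)|\,dr\le\delta/4\qquad(0\le s\le\ell),
$$
and let $H=[-\tau,0]\cup[\ell,L]$. For $y\in\mathcal Y$ and $s\in[0,\ell]$ set
$$
e_n^y(s)=\int_H\chi(r+\tau-s)f(nr+y_r)\,dr .
$$
The substitution $r'=r+y_r/n$ shows that $e_n^y-e_n^0=O(1/n)$, uniformly in $y$ and $s$. Fix $n$ for which this difference is at most $\delta/4$.

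Let $O$ be the set of $\xi\in C[-\tau,L]$ such that
$$
\|\xi+e_n^0-\xi^*\|_{C[0,\ell]}<\delta/4,\qquad
\|\chi\|_\infty\|f'\|_\infty\int_H|\xi_r-nr|\,dr<\delta/4 .
$$
This set is open and nonempty.

A *block* is a translate of $[-\tau,L]$ contained in $[0,t-\tau]$. Its *core* is the corresponding translate of $[0,\ell]$. A block is *good* if the restriction of $\xi$ to it, translated back, lies in $O$. On a core, equation (6) reads
$$
x-Tx=\xi+\mathcal R(x),
$$
where $\mathcal R(x)$ is the contribution of the times outside that core. Because $\chi$ vanishes on negative times, $\mathcal R(x)$ does not depend on the values of $x$ to the left of the block. On a good block, the four bounds by $\delta/4$ give
$$
\|\xi+\mathcal R(\xi+y)-\xi^*\|_{C[0,\ell]}\le\delta\qquad\text{for all }y\in\mathcal Y. \tag{8}
$$

*Step 3: $m$ disjoint good blocks give $\nu_t\ge2^m$.* Assign a label $i\in\{0,1\}$ to each of these blocks. For $y\in\mathcal Y$ on $[0,t]$, define $\tilde x=\xi+y$ outside their cores. On each core define
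$$
\tilde x=S_i\big(\xi+\mathcal R(\xi+y)\big),
$$
which is possible by (8). The map
$$
y\mapsto\int_0^{t-\tau}\chi(r+\tau-\cdot)f(\tilde x_r)\,dr
$$
sends the compact convex set $\mathcal Y$ continuously into itself. By Schauder's theorem it has a fixed point $y$.

On the rightmost core $\mathcal R(\tilde x)=\mathcal R(\xi+y)$. Hence, on that core,
$$
\xi+y=\xi+T\tilde x+\mathcal R(\tilde x)=\tilde x .
$$
Proceeding from right to left, we obtain the same identity on every core. Thus $\tilde x=\xi+y$ solves (6). Different labels give different solutions, since $S_0$ and $S_1$ have disjoint ranges.

*Step 4: counting good blocks.* Place $\lfloor(t-\tau)/(L+\tau+1)\rfloor$ blocks in $[0,t-\tau]$, each followed by a gap of length one. At the right end of any gap, the reversed oscillator lies in a fixed compact set with probability at least $1/2$.

From any starting point, a smooth control steers the oscillator across the gap and then along a prescribed smooth element of $O$. The probability that the block is good is therefore positive. It is also lower semicontinuous in the starting point, hence bounded below on the compact set.

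Consequently the number $m$ of good blocks satisfies $\mathbb Em\ge ct-C$. By (7), Step 3 and Jensen's inequality,
$$
\log I_t\ge(\log2)\,\mathbb Em-\mathbb E\Theta_t\ge ct-C . \qquad ∎
$$

**Remark 1.** In case (a), Jensen's inequality gives $\mathbb EQ_t=\mathbb E\Sigma_t\ge\mathbb E\log J_t-C$. This proves the second-law inequality of [7, 8] for these systems, with a bounded error at finite time.

**Remark 2.** Apart from independence, the proof uses only that $Z$ has a density and Gaussian tails. Nothing changes if $p(x_t,v_t)$ is replaced by $p(x_t,-v_t)$ in the definition of $\Sigma_t$.

## 4 Application to explicit classes of feedback

The function $t\mapsto\det G_t$ is continuous and equals one at $t=0$. To prove that $J_t>0$, it is therefore enough to exclude nonzero solutions of (4) with $y_t=\dot y_t=0$, for every $t$.

### 4.1 Weak feedback or short delay

**Corollary 1.** *Suppose that, for some $\lambda\in\mathbb R$,*
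$$
\big(\|b'\|_\infty+e^{-\lambda\tau}\|f'\|_\infty\big)\int_0^\infty|\chi(u)|e^{\lambda u}du\le1 . \tag{9}
$$
*Then $J_t>0$ and (2) holds. Condition (9) is satisfied if $\|b'\|_\infty+e^{\mu\tau}\|f'\|_\infty\le\mu^2$ for some $\mu>0$.*

For a given potential, this covers every feedback with a short enough delay, and every delay with a small enough $\|f'\|_\infty$.

*Proof.* A solution of (4) with zero terminal data satisfies
$$
y_s=\int_s^t\chi(r-s)\big(b'(x_r)y_r+\mathbf 1_{r\ge\tau}f'(x_{r-\tau})y_{r-\tau}\big)dr .
$$
The integral extends over a bounded interval. By (9), the right side is thus a strict contraction for the norm $\sup_se^{-\lambda s}|y_s|$, and $y=0$. For the last assertion, take $\lambda=-\mu$ and use $|\chi(u)|\le u$, which holds because $\dot\chi^2+k\chi^2$ is nonincreasing. ∎

### 4.2 The threshold for monotone feedback

Let $b=0$ and $\gamma^2\ge4k$. Denote by $\lambda_-\le\lambda_+$ the roots of $\lambda^2-\gamma\lambda+k$, and put
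$$
g_*=\max_{\lambda\le\lambda_-}\,(\lambda^2-\gamma\lambda+k)\,e^{\lambda\tau}.
$$
At critical damping, $g_*=4\tau^{-2}e^{\gamma\tau/2-2}$.

**Theorem 3.** *Let $f$ be monotone. If $\sup f'\le g_*$, then $c\le I_t\le C$. If $\sup f'>g_*$, then $\liminf t^{-1}\log I_t>0$.*

Thus negative feedback satisfies (2) at every gain, while positive feedback of arbitrarily small amplitude can violate it.

We need some facts about the equation with constant coefficients
$$
\ddot u=\gamma\dot u-ku+g\,u(\cdot-\tau),\qquad g\ne0. \tag{10}
$$
They hold for all $\gamma,k>0$. Set
$$
\widetilde D(s)=s^2-\gamma s+k-ge^{-s\tau},\qquad\Delta[u]=\dot u^2-u\ddot u .
$$
The function $\widetilde D$ has infinitely many zeros, and finitely many in each right half-plane. The Laplace transform of a solution has the form $N/\widetilde D$ with $N$ entire. Up to $O(e^{\sigma t})$, the solution equals the sum of the residues of $e^{st}N/\widetilde D$ in $\operatorname{Re}s\ge\sigma$, and this expansion can be differentiated twice [4, Chapters 1 and 7].

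Let $\varphi$ be the solution with zero past and initial data $(0,1)$, for which $N=1$. The solution with zero past and data $(1,0)$ is $\dot\varphi-\gamma\varphi$. Hence, along a path on which $f'=g$,
$$
J_t=e^{-\gamma t}\Delta[\varphi](t). \tag{11}
$$

The next lemma adapts a standard argument of oscillation theory, see [3].

**Lemma 2.** *Suppose that $\widetilde D$ has exactly one real zero $s_1$, that it is simple, and that all other zeros have smaller real part. If $N$ vanishes at no zero of $\widetilde D$, then $\Delta[u]$ takes both signs at arbitrarily large times.*

*Proof.* We have $e^{-s_1t}u(t)\to a\ne0$. Suppose that $\Delta[u]$ eventually has one sign. Then $\log|u|-s_1t$ is eventually convex or concave, and it converges, so it is eventually monotone. Thus $u-ae^{s_1t}$ eventually has one sign.

By Landau's theorem [14, Chapter II, §5], the abscissa of convergence of the Laplace transform of such a function is a singular point, unless it is $-\infty$. The transform $N/\widetilde D-a/(s-s_1)$ has no real singularity, so it must be entire. But it has poles at the nonreal zeros of $\widetilde D$. ∎

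*Proof of Theorem 3.* Here $\chi>0$ on $(0,\infty)$, and
$$
\int_0^\infty\chi(u)e^{\lambda u}du=(\lambda^2-\gamma\lambda+k)^{-1}\qquad(\lambda<\lambda_-).
$$
If $0\le f'\le g_*$, Corollary 1 applies.

If $f'\le0$, we use the classical slow oscillation property of negative feedback, see [6]. Let $y\not\equiv0$ solve (4), with $y=0$ at negative times. Then $\ddot y-\gamma\dot y+ky=h$, where $h_sy_{s-\tau}\le0$.

Consider a zero $t_*$ such that, for some $\varepsilon>0$, there is no zero in $(t_*-\tau-\varepsilon,t_*)\cap[0,\infty)$. The first zero is of this kind. We claim that $\dot y_{t_*}\ne0$, which is clear if $t_*=0$. Otherwise, say $y<0$ just before $t_*$. Then $h\ge0$ just before $t_*$, and $\dot y_{t_*}=0$ would give
$$
y_s=\int_s^{t_*}\chi(r-s)h_r\,dr\ge0,
$$
a contradiction.

Up to a change of sign, we thus have $\dot y_{t_*}>0$ and $h\ge0$ on $[t_*,t_*+\tau]$. The forward Green function $e^{\gamma u}\chi(u)$ is positive, so $y>0$ on $(t_*,t_*+\tau]$. The next zero is therefore of the same kind. Hence all zeros are simple, $J_t>0$, and Theorem 2(a) applies.

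Finally, suppose that $g=f'(x_*)>g_*$ for some $x_*$. Then $\widetilde D$ has exactly one real zero $s_1$, which is simple and exceeds $\lambda_+$. If $\operatorname{Re}s\ge s_1$ and $s\ne s_1$, then
$$
|s-\lambda_-|\,|s-\lambda_+|>(s_1-\lambda_-)(s_1-\lambda_+)=ge^{-s_1\tau}\ge|ge^{-s\tau}|,
$$
so $s$ is not a zero. By Lemma 2 and (11), $J_t<0$ for some $t$ on the constant path $x_*$. Theorem 2(b) applies. ∎

## 5 Application to the linear model

We now take $U(x)=kx^2/2$ and $f(x)=gx$, with $k>0$ and $g\ne0$. This is the model of [8, 10]. Put
$$
P(s)=s^2+\gamma s+k,\qquad D(s)=P(s)-ge^{-s\tau}.
$$
We assume stability, meaning that $D$ has no zero with $\operatorname{Re}s\ge0$. In particular $g<k$.

Let $\psi$ be the function with Laplace transform $1/D$, extended by zero to negative times. The stationary solution is Gaussian, with covariance
$$
K(t)=\mathbb E\,x_tx_0=2\gamma\int\psi(t+r)\psi(r)\,dr .
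$$
The function $K$ is even and satisfies
$$
P(\partial)K(t)-gK(t-\tau)=2\gamma\psi(-t). \tag{12}
$$
Let $u$ solve (10) with $u=K$ on $[-\tau,0]$ and $\dot u(0)=0$. Its Laplace transform is $N/\widetilde D$, where
$$
N(s)=(s-\gamma)K(0)+g\int_0^\tau e^{-s(\tau-r)}K(r)\,dr .
$$
List the zeros $s_1,s_2,\dots$ of $\widetilde D$ with multiplicity, in order of nonincreasing real part.

### 5.1 An exact formula and its limit

**Theorem 4.** *For every $t\ge0$,*
$$
\mathbb Ee^{-\Sigma_t}=e^{\gamma t}\,\frac{K(0)\,|K''(0)|}{|\Delta[u](t)|}\in(0,\infty]. \tag{13}
$$
*If $\operatorname{Re}s_2>\operatorname{Re}s_3$, then (2) holds. More precisely,*
$$
\lim_{t\to\infty}I_t=\frac{K(0)\,|K''(0)|}{|N(s_1)N(s_2)|}\in(0,\infty),\qquad
\lim_{t\to\infty}\frac1t\log\mathbb Ee^{-\Sigma_t}=\gamma-s_1-s_2 .
$$

The expression of the growth rate of $J_t$ through two characteristic roots is due to [8]. To show that $\mathbb Ee^{-\Sigma_t}$ has the opposite rate, we must rule out that $N$ cancels one of these roots.

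**Lemma 3.** *Let $\widetilde D(s)=0$. Then $N(s)\ne0$ in each of the following cases:*

*(i) $\operatorname{Re}s\ge0$;*

*(ii) $s$ is not real, and $\widetilde D$ has fewer than two zeros in the closed right half-plane;*

*(iii) $s<0$, $\gamma\tau\le2$ and $0<k-\gamma^2/4\le\tau^{-2}$.*

*Proof.* By (12), the Laplace transform of $K$ is $\widehat K=(N+2\gamma K(0))/D$. Put $F(s)=s\widehat K(s)-K(0)$. At a zero of $\widetilde D$ we have $s\ne0$ and $D(s)=2\gamma s$, so $N(s)=2\gamma F(s)$.

(i) Let $\mu$ be the spectral measure of $K$, which has a positive density. For $\operatorname{Re}s>0$,
$$
F(s)=-\int\frac{\omega^2}{s^2+\omega^2}\,\mu(d\omega).
$$
This is negative if $s$ is real, and nonreal otherwise. For $s=i\omega\ne0$ we have $\operatorname{Im}F(s)=\gamma\omega/|D(i\omega)|^2\ne0$.

(ii) Let $R(s)=P(s)P(-s)-g^2$, an even polynomial of degree four. Equation (12) and its reflection give
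$$
R(\partial)K(t)=2\gamma g\,\psi(t-\tau)\quad(t>0),\qquad K'(0)=0,\qquad K'''(0+)=\gamma .
$$
Take Laplace transforms and use $2\gamma s\,ge^{-s\tau}=P(-s)D(s)-P(s)\widetilde D(s)$. We obtain
$$
R(s)F(s)=\alpha s^2+\beta-\frac{P(s)\widetilde D(s)}{D(s)},
$$
with the real constants $\alpha=1+K''(0)$ and $\beta=k-(k^2-g^2)K(0)$.

Suppose that $F$ and $\widetilde D$ vanish at a nonreal $s$. By (i), $\operatorname{Re}s<0$, so $s^2$ is not real and $\alpha=\beta=0$. Every zero of $R$ in the closed right half-plane is then a zero of $\widetilde D$, with at least the same multiplicity. Since $R$ has at least two zeros there, this is a contradiction.

(iii) Rescale time so that $\tau=1$, and write $s=-q$. Then $P(q)=ge^q$, whence $0<g<k\le2$. Put $\kappa=-K''(0)>0$ and $w=-K'$ on $[0,1]$. Differentiating (12) gives
$$
w=\kappa\chi-Aw,\qquad(Aw)(t):=g\int_0^t\chi(t-r)w(1-r)\,dr .
$$
Here $\chi(t)=e^{-at}\sin(\omega t)/\omega$, with $a=\gamma/2\le1$ and $0<\omega\le1$. For $0\le r\le t\le1$ we have
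$$
0\le\chi(t-r)\le e^{ar}\chi(t),\qquad 0\le\chi(1-r)\le(1-r)e^{-a(1-r)} .
$$
The integral $\int_0^1(1-r)e^{a(2r-1)}dr$ is convex in $a$, and it is at most $1/2$ at $a=0$ and at $a=1$. Hence $A\chi\le(g/2)\chi$. Since $A$ preserves positivity and $|w|\le C\chi$, iteration gives
$$
w=\kappa\sum_{n\ge0}A^{2n}(\chi-A\chi)>0\quad\text{on }(0,1].
$$

Thus $K$ decreases on $[0,1]$. Moreover $w(t)\le\kappa t$, so $K(1)\ge K(0)-\kappa/2$. By (12), $\kappa=kK(0)-gK(1)$, and therefore
$$
(1-g/2)K(1)\ge(1-k/2)K(0)\ge0 .
$$
Finally, multiply (12) by $e^{-qt}$ and integrate by parts on $[0,1]$. This yields
$$
e^qN(-q)=g\int_0^1e^{qr}K(r)\,dr+w(1)-(q+\gamma)K(1)\ \ge\ w(1)+\frac{k-g}{q}K(1)>0 . \qquad ∎
$$

*Proof of Theorem 4.* Gaussian regression gives, for $-\tau\le s\le0$,
$$
x_s=\frac{K(s)}{K(0)}\,x_0+\frac{K'(s)}{K''(0)}\,v_0+\eta'_s,
$$
with $\eta'$ independent of $z_0$. The derivative $\dot u$ solves (10) with past $K'$. By (12), its initial data are $(0,K''(0))$. Under $\widehat{\mathbb P}$ we therefore have $z_t=M_tz_0+\zeta_t$, where $\zeta_t$ is independent of $z_0$ and
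$$
M_t=\begin{pmatrix}u(t)/K(0)&\dot u(t)/K''(0)\\ \dot u(t)/K(0)&\ddot u(t)/K''(0)\end{pmatrix}.
$$
By Proposition 2,
$$
\mathbb Ee^{-\Sigma_t}=e^{\gamma t}\,\widehat{\mathbb E}\int p(M_tz+\zeta_t)\,dz=\frac{e^{\gamma t}}{|\det M_t|},
$$
the integral being infinite if $M_t$ is singular. This is (13).

Assume now that $\operatorname{Re}s_2>\operatorname{Re}s_3$. Parts (i) and (ii) of Lemma 3 give $N(s_1)N(s_2)\ne0$, unless one of $s_1,s_2$ is real and negative.

In that case both are real, by conjugation symmetry. Since $\widetilde D(0)>0$, the number of positive zeros is even, so both are negative. Take $\tau=1$. The function $P(q)e^{-q}-g$ is positive at $0$ and negative at infinity. It has at least two positive zeros, hence at least three, counted with multiplicity. By Rolle's theorem, both roots of
$$
P(q)-P'(q)=q^2+(\gamma-2)q+k-\gamma
$$
are positive. Thus $\gamma<2$ and $\gamma^2/4<\gamma<k\le1+\gamma^2/4$, and part (iii) applies.

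If $s_1\ne s_2$, the residue expansion gives
$$
\Delta[u](t)\sim-\frac{(s_1-s_2)^2N(s_1)N(s_2)}{\widetilde D'(s_1)\widetilde D'(s_2)}\,e^{(s_1+s_2)t}.
$$
If $s_1=s_2$, it gives $\Delta[u](t)\sim\big(2N(s_1)/\widetilde D''(s_1)\big)^2e^{2s_1t}$. The same formulae hold for $\varphi$ with $N=1$. Both limits now follow from (11) and (13). ∎

### 5.2 A stable counterexample

**Proposition 3.** *Let $\tau=1$, $\gamma=1/2$, $k=17/16$ and $g=1$. The system is stable, $J_t$ changes sign at arbitrarily large times, and $\mathbb Ee^{-\Sigma_t}=\infty$ for an unbounded set of times.*

In particular, $I_t$ vanishes along a sequence tending to infinity. So (2) fails, with or without the modulus.

*Proof.* We have $D(s)=(s+\frac14)^2+1-e^{-s}$. Let $s=\sigma+i\omega$ with $\sigma\ge0$. If $\omega=0$, then $D(s)\ge1/16$. If $0<|\omega|\le\pi$, then
$$
\operatorname{Im}D(s)=(2\sigma+\tfrac12)\omega+e^{-\sigma}\sin\omega\ne0 .
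$$
If $|\omega|>\pi$, then $|D(s)|\ge\pi^2-2$. This proves stability.

The function $((s-\frac14)^2+1)e^s$ has derivative $(s+\frac34)^2e^s$. It equals $2e^{-3/4}<1$ at $s=-3/4$, and $17/16$ at $s=0$. Hence $\widetilde D$ has exactly one real zero $s_1$, which is simple and lies in $(-3/4,0)$. In particular, $e^{-s_1}=1+(s_1-\frac14)^2<2$. Write
$$
\widetilde D(s_1+\zeta)=\zeta\Big(\zeta+2s_1-\tfrac12+e^{-s_1}\int_0^1e^{-\zeta r}dr\Big).
$$
For $\operatorname{Re}\zeta\ge0$, the imaginary part of the integral is at most $|\operatorname{Im}\zeta|/2$ in modulus. The bracket therefore cannot vanish at a nonreal $\zeta$ in this half-plane. All other zeros of $\widetilde D$ thus lie strictly to the left of $s_1$.

By parts (ii) and (iii) of Lemma 3, $N$ vanishes at no zero of $\widetilde D$. Lemma 2 applies to both $\varphi$ and $u$, and the claims follow from (11) and (13). ∎

## References

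1. M. Debiossac, M. L. Rosinberg, E. Lutz, N. Kiesel: Non-Markovian feedback control and acausality: an experimental study. Phys. Rev. Lett. 128, 200601 (2022).
2. I. M. Gel'fand, A. M. Yaglom: Integration in functional spaces and its applications in quantum physics. J. Math. Phys. 1, 48–69 (1960).
3. I. Győri, G. Ladas: Oscillation Theory of Delay Differential Equations. Clarendon Press (1991).
4. J. K. Hale, S. M. Verduyn Lunel: Introduction to Functional Differential Equations. Springer (1993).
5. I. Karatzas, S. E. Shreve: Brownian Motion and Stochastic Calculus, 2nd edn. Springer (1991).
6. J. Mallet-Paret, G. R. Sell: Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions. J. Differential Equations 125, 385–440 (1996).
7. T. Munakata, M. L. Rosinberg: Entropy production and fluctuation theorems for Langevin processes under continuous non-Markovian feedback control. Phys. Rev. Lett. 112, 180601 (2014).
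8. M. L. Rosinberg, T. Munakata, G. Tarjus: Stochastic thermodynamics of Langevin systems under time-delayed feedback control: I. Second-law-like inequalities. Phys. Rev. E 91, 042114 (2015).
9. M. L. Rosinberg, G. Tarjus, T. Munakata: Heat fluctuations for underdamped Langevin dynamics. EPL 113, 10007 (2016).
10. M. L. Rosinberg, G. Tarjus, T. Munakata: Stochastic thermodynamics of Langevin systems under time-delayed feedback control: II. Nonequilibrium steady-state fluctuations. Phys. Rev. E 95, 022123 (2017).
11. M. L. Rosinberg, G. Tarjus, T. Munakata: Fluctuations of dynamical observables in linear diffusions with time delay: a Riccati-based approach. arXiv:2407.01933 (2024).
12. U. Seifert: Entropy production along a stochastic trajectory and an integral fluctuation theorem. Phys. Rev. Lett. 95, 040602 (2005).
13. A. S. Üstünel, M. Zakai: Transformation of Measure on Wiener Space. Springer (2000).
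14. D. V. Widder: The Laplace Transform. Princeton University Press (1941).
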